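\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\allowdisplaybreaks

\begin{document}

\title[The optimal error term for lacunary sums]{The optimal error term for the moment generating function of lacunary sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aistleitner, Fr\"uhwirth, Hauke and Manskova proved that the normalized logarithm of the moment generating function of a lacunary cosine sum with gap ratio $q>1$ equals $\lambda^2/2+\cO_q(|\lambda|^3)$. They suggested that the implied constant might be absolute, and perhaps equal to $1/\sqrt2$. We determine the largest possible error, up to absolute factors, for all $q>1$ and all $\lambda\in[-1,1]$. For $q$ close to $1$ there is a phase transition at $\sqrt2|\lambda|=\log q$, and the optimal constant is asymptotic to $\frac{8\sqrt2}{27}(q-1)^{-2}$. For every fixed $q$ we also identify the exact cubic coefficient as $\lambda\to0$. As an application we obtain moderate deviation principles under the Erd\H{o}s gap condition, in an optimal range.
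\end{abstract}

\maketitle

\section{Introduction and main results}

Let $q>1$. A finite or infinite sequence of positive numbers is called \emph{$q$-lacunary} if it satisfies the Hadamard gap condition $n_{k+1}/n_k\ge q$ for all $k$. For a $q$-lacunary sequence of integers we regard
$$
S_N(x)=\sum_{k=1}^N\sqrt2\cos(2\pi n_kx)
$$
as a random variable on $(0,1)$ with Lebesgue measure $\mathbb P$. By classical theorems of Salem and Zygmund \cite{sz} and of Erd\H{o}s and G\'al \cite{eg}, these sums obey the same central limit theorem and law of the iterated logarithm as sums of independent variables; see \cite{abt} for a survey. The analogy ends at the scale of large deviations. Aistleitner, Gantert, Kabluchko, Prochno and Ramanan \cite{agkpr} discovered that the limiting behavior of
$$
\Lambda_N(\lambda)=\frac1N\log\int_0^1e^{\lambda S_N(x)}\dd x
$$
depends on the arithmetic of the frequencies. For $q\ge2$, integrals of this kind had been estimated earlier by Kayumov \cite{kay}, following Rohde, in connection with the integral means spectrum.

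For arbitrary lacunary sequences, Aistleitner, Fr\"uhwirth, Hauke and Manskova \cite[Theorem 1]{afhm} proved that
\begin{equation}\label{old}
\Lambda_N(\lambda)=\frac{\lambda^2}{2}+\cO_q\left(|\lambda|^3\right),\qquad\lambda\in[-1,1],
\end{equation}
and gave examples in which a cubic term is present. They left the dependence on $q$ open, and suggested that the constant could be absolute, with the value $1/\sqrt2$ coming from the Fibonacci numbers as a candidate for the optimum. Later work has dealt with tail probabilities for more general periodic functions \cite{afp}, and with cumulants under arithmetic assumptions on the sequence \cite{akp}.

In this paper we find the true size of the error in \eqref{old} as a function of both $q$ and $\lambda$. Put
$$
\cE_q(\lambda)=\sup\left|\Lambda_N(\lambda)-\frac{\lambda^2}{2}\right|,\qquad\Lambda_q^*(\lambda)=\sup\Lambda_N(\lambda),
$$
where the suprema are over all $N\ge1$ and all $q$-lacunary sequences of integers. Constants implied by $\cO$, $\ll$ and $\asymp$ are absolute unless otherwise indicated. We write $x_+=\max(x,0)$ and $\log_+x=(\log x)_+$.

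\begin{thm}\label{th1}
For all $q>1$ and all $\lambda\in[-1,1]$ we have
\begin{equation}\label{main}
\cE_q(\lambda)\asymp
\begin{cases}
\dfrac{|\lambda|^3}{|\lambda|+\log q}+\left(\sqrt2|\lambda|-\log q\right)_+&\text{if }1<q\le2,\\[3mm]
\lambda^4+\min\left(|\lambda|^3,\ \lambda^6\log_+\dfrac1{q-2}\right)&\text{if }q>2.
\end{cases}
\end{equation}
Moreover, for $1<q\le2$ and all real $\lambda$,
\begin{equation}\label{super}
0\le\Lambda_q^*(\lambda)-\left(\sqrt2|\lambda|-\log q\right)_+\ll(\log q)^2.
\end{equation}
\end{thm}

The terms in \eqref{main} come from different families of examples.

\begin{itemize}
\item For $q\le2$ and $\sqrt2|\lambda|\le\log q$, endpoint included, the theorem gives
$$
\int_0^1e^{\lambda S_N(x)}\dd x=\exp\left(\frac{\lambda^2N}{2}+\cO\left(\frac{|\lambda|^3N}{q-1}\right)\right).
$$
An error of this order is produced by sequences built from widely separated dilates of $1,2,\dots,\lfloor q/(q-1)\rfloor$.

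\item This range cannot be enlarged by any constant factor. If $\sqrt2|\lambda|=a\log q$ with $a>1$ fixed, then as $q\to1$ the error has order $q-1$, while $\lambda^2/2$ only has order $(q-1)^2$. The cause is a small neighborhood of a point where all the cosines of a nearly geometric sequence align.

\item For fixed $q>2$ the error is quartic, as in the independent model. The passage from quartic to cubic behavior as $q\downarrow2$ is due to long segments of the Erd\H{o}s--Fortet sequence $2^k-1$. We use the same six-term relations by which Aistleitner, Kabluchko and Prochno \cite{akp} showed that the sixth cumulant for $2^k+1$ grows quadratically.
\end{itemize}

In particular the constant in \eqref{old} is not absolute, and \eqref{super} is precise enough to give its asymptotic value.

\begin{cor}\label{cor:const}
For $1<q\le2$, the optimal constant in \eqref{old} is
$$
\sup_{0<|\lambda|\le1}\frac{\cE_q(\lambda)}{|\lambda|^3}=\frac{8\sqrt2}{27\,(q-1)^2}+\cO\left(\frac1{q-1}\right).
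$$
\end{cor}

One can also read the question in \cite{afhm} as asking for the best cubic coefficient when $q$ is fixed and $\lambda\to0$. This is equivalent to an extremal problem on the equation $a+b=c$. Define
$$
\sigma(q)=\sup\frac1L\,\#\left\{(i,j,k)\in\{1,\dots,L\}^3:\ \alpha_i+\alpha_j=\alpha_k\right\},
$$
where the supremum is over all finite $q$-lacunary sequences $\alpha_1,\dots,\alpha_L$ of \emph{real} numbers.

\begin{thm}\label{th2}
For every $q>1$ we have
$$
\lim_{\lambda\to0}\frac{\cE_q(\lambda)}{|\lambda|^3}=\frac{\sigma(q)}{2\sqrt2}.
$$
\end{thm}

In a solution of $\alpha_i+\alpha_j=\alpha_k$ the larger summand lies in $[\alpha_k/2,\alpha_k)$, and for given $k$ it determines the smaller one. Together with the example $\alpha_i=i$, this shows that
$$
\frac12\left\lfloor\frac1{q-1}\right\rfloor\le\sigma(q)\le2\left\lfloor\frac{\log2}{\log q}\right\rfloor.
$$
Solutions with $i\ne j$ require $q^{-1}+q^{-2}\ge1$, that is, $q\le\phi=(1+\sqrt5)/2$. The powers of $2$ and of $\phi$ now show that $\sigma(q)=1$ for $\phi<q\le2$, and $\sigma(q)=2$ for $\sqrt2<q\le\phi$. On the latter interval the limit in Theorem \ref{th2} is exactly the proposed value $1/\sqrt2$. It is larger for all $q\le4/3$, since the sequence $1,2,3,4,6,8,12,16,\dots$ gives $\sigma(4/3)\ge3$. We do not have a closed formula for $\sigma(q)$ in general.

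Since Theorem \ref{th1} is uniform in $q$, it also applies when the ratios $n_{k+1}/n_k$ tend to $1$. The standard condition of this kind, studied by Erd\H{o}s \cite{erd} and Takahashi \cite{tak}, is
\begin{equation}\label{erdos}
\frac{n_{k+1}}{n_k}\ge1+ck^{-\theta},\qquad k\ge1,
\end{equation}
with $c>0$ and $0<\theta<1/2$. By a moderate deviation principle (MDP) at speed $t_N^2$ we mean a large deviation principle at that speed with rate function $x^2/2$; see \cite{dz}. For Hadamard gaps, MDPs were obtained in \cite{ps} under additional assumptions, and in \cite[Corollary 2]{afhm} for all cosine sums.

\begin{cor}\label{cor:MDP}
Let $(n_k)_{k\ge1}$ be positive integers satisfying \eqref{erdos}. If $t_N\to\infty$ and $t_N=o(N^{1/2-\theta})$, then $S_N/(t_N\sqrt N)$ satisfies an MDP at speed $t_N^2$. For every $\theta\in(0,1/2)$ there is a sequence satisfying \eqref{erdos}, with some $c>0$, for which this fails when $t_N=N^{1/2-\theta}$.
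\end{cor}

The proof of \eqref{old} in \cite{afhm} uses Taylor polynomials on long and short blocks of indices. For $|\lambda|$ below a small multiple of $\log q$ we use instead a recursion for the Fourier coefficients of $e^{\lambda S_k}$. Its starting point is the expansion in Bessel functions, which is familiar from the work on integral means. The main difficulty is the critical value $\sqrt2\lambda=\log q$. There the gain from following a peak of the sum through one dyadic scale exactly balances the loss of measure. We show that a dyadic block with nearly the maximal number of frequencies has very few peaks, while a sparser block makes the peaks less profitable, and we play these two effects against each other. The classical tools in this part are the Montgomery--Vaughan mean value theorem \cite{mv}, the Hal\'asz--Montgomery method for large values \cite{mont}, the John--Nirenberg inequality \cite{jn}, and Wiener's argument for functions with non-negative Fourier coefficients (see \cite{sha}).

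\section{Proofs}

Throughout we write
$$
z=\lambda/\sqrt2,\qquad\delta=\log\min(q,2),\qquad e(x)=e^{2\pi ix}.
$$
We have $e^{2z\cos(2\pi x)}=\sum_{m\in\mathbb Z}I_me(mx)$, where $I_m=\sum_{j\ge0}z^{2j+|m|}/(j!\,(j+|m|)!)$. Put $b_m=I_m/I_0$. The power series show that for $|z|\le1$,
\begin{equation}\label{bessel}
|b_m|\le\frac{|z|^{|m|}}{|m|!},\qquad|b_1|\gg|z|,\qquad b_2\gg z^2,\qquad z^2-\log I_0\asymp z^4.
\end{equation}
Let $F_k=I_0^{-k}e^{\lambda S_k}$, with $F_0=1$, and let $R_k=\hF_k(0)$. Then $|\hF_k(y)|\le R_k$ for all $y\in\mathbb Z$, and
\begin{equation}\label{LR}
\Lambda_N(\lambda)=\log I_0+\frac1N\sum_{k=1}^N\log\frac{R_k}{R_{k-1}}.
\end{equation}
The Fourier coefficients are even in $y$ and satisfy
\begin{equation}\label{step}
\hF_k(y)-\hF_{k-1}(y)=\sum_{m\ne0}b_m\hF_{k-1}(y-mn_k).
\end{equation}
By telescoping,
\begin{equation}\label{tele}
\hF_{k-1}(y)=\sum_{m\ne0}b_m\sum_{j<k}\hF_{j-1}(y-mn_j),\qquad y\ne0.
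\end{equation}

\begin{lem}\label{lem:small}
There are absolute constants $A>0$ and $c_0\in(0,1)$ with the following property. If $(n_k)$ is $e^\delta$-lacunary and $|z|\le c_0\delta$, then for all $k\ge1$ and all integers $y\ne0$,
\begin{align}
|\hF_{k-1}(y)|&\le A|z|\left(n_k/|y|\right)^{1/2}R_{k-1},\label{Fa}\\
|\hF_{k-1}(y)|&\ll z^2\delta^{-1}\left(n_k/|y|\right)^{1/2}R_{k-1}\qquad\text{if }|y|\ge(1+\delta/4)n_{k-1},\label{Fb}\\
R_k/R_{k-1}&=1+\cO(|z|^3/\delta)\qquad\text{and}\qquad R_k/R_{k-1}\ge e^{-\delta/4}.\label{Fc}
\end{align}
Here $n_0=0$.
\end{lem}

\begin{proof}
For $k=1$ we have $\hF_0(y)=0$ and $R_1=R_0=1$. Assume the assertions for all smaller indices. The second part of \eqref{Fc} gives
\begin{equation}\label{Rj}
R_{j-1}\le(n_k/n_j)^{1/4}R_{k-1},\qquad j<k.
\end{equation}
Fix $m\ne0$ in \eqref{tele} and put $u=y/m$. Call $j<k$ exceptional if $|u-n_j|<\delta n_j/4$. There is at most one exceptional index, and for it
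$$
|\hF_{j-1}(y-mn_j)|\le R_{j-1}\le(n_k/n_j)^{1/2}R_{k-1}\le(2n_k/|u|)^{1/2}R_{k-1}.
$$
By \eqref{Fa} and \eqref{Rj}, the other indices contribute at most $A|z|R_{k-1}\Sigma$ to the inner sum, where
$$
\Sigma=\sum_{\substack{j<k\\ j\text{ not exceptional}}}\left(\frac{n_k}{n_j}\right)^{1/4}\left(\frac{n_j}{|u-n_j|}\right)^{1/2}.
$$
We claim that $\Sigma\ll\delta^{-1}(n_k/|u|)^{1/2}$. A term with $n_j\le|u|/2$ is $\ll(n_k/|u|)^{1/2}(n_j/n_k)^{1/4}$, and a term with $n_j\ge2|u|$ is $\ll(n_k/n_j)^{1/2}$. In both ranges a geometric series gives the claimed bound. The remaining $\cO(1/\delta)$ frequencies are $\delta|u|/2$-separated and have distance at least $\delta|u|/8$ from $u$. They contribute
$$
\ll(n_k/|u|)^{1/2}\sum_{1\le i\ll1/\delta}(i\delta)^{-1/2}\ll\delta^{-1}(n_k/|u|)^{1/2},
$$
which proves the claim. Summing over $m$ with \eqref{bessel}, we obtain
\begin{equation}\label{boot}
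|\hF_{k-1}(y)|\le C\left(|z|+Az^2/\delta\right)(n_k/|y|)^{1/2}R_{k-1},
\end{equation}
where $C$ does not depend on $A$ or $c_0$. With $A=2C$ and $c_0\le1/A$ this gives \eqref{Fa}. If $|y|\ge(1+\delta/4)n_{k-1}$, then no index is exceptional for $m=\pm1$. The term $|z|$ in \eqref{boot} may then be replaced by $z^2$, and \eqref{Fb} follows. Finally, \eqref{step} with $y=0$ and \eqref{Fb} give the first part of \eqref{Fc}, with a constant independent of $c_0$. This implies the second part if $c_0$ is small enough.
\end{proof}

Next we isolate the cubic term. Put $\beta=(1-e^{-\delta})/2$ and let $0<\varepsilon\le\beta$. We call $(i,j,k)$ an \emph{$\varepsilon$-triple} if $i,j<k$ and $|n_k-n_i-n_j|\le\varepsilon n_k$. Every $\varepsilon$-triple satisfies
\begin{equation}\label{local}
\min(n_i,n_j)\ge\beta n_k,\qquad\text{and hence}\qquad k-\min(i,j)\ll_\delta1.
\end{equation}

\begin{lem}\label{lem:cubic}
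If $|z|\le c_0\delta$, then for every $k\ge1$,
$$
\left|\frac{R_k}{R_{k-1}}-1\right|\le|z|^3\sum_{(i,j)}\frac{|\hF_{\min(i,j)-1}(n_k-n_i-n_j)|}{R_{\min(i,j)-1}}+\cO_{\delta,\varepsilon}(z^4),
$$
where the sum is over the ordered pairs for which $(i,j,k)$ is an $\varepsilon$-triple.
\end{lem}

\begin{proof}
In this proof the constants may depend on $\delta$ and $\varepsilon$. By \eqref{step} and \eqref{Fb},
$$
R_k-R_{k-1}=2b_1\hF_{k-1}(n_k)+\cO(z^4R_{k-1}).
$$
We expand $\hF_{k-1}(n_k)$ by \eqref{tele}, and expand the terms with $m=\pm1$ once more. This gives
$$
\hF_{k-1}(n_k)=\sum_{i<k}\sum_{|\ell|\ge2}b_\ell\hF_{i-1}(n_k-\ell n_i)+\sum_{i<j<k}\sum_\pm\sum_{\ell\ne0}b_1b_\ell\hF_{i-1}(n_k\pm n_j-\ell n_i).
$$
Each argument $y$ on the right satisfies $y+\ell n_i\ge2\beta n_k$. If $|y|>\varepsilon n_k$, then \eqref{Fa} and \eqref{Rj} give
$$
|\hF_{i-1}(y)|\ll|z|(n_i/n_k)^{1/4}R_{k-1}.
$$
Otherwise $\ell n_i\ge\beta n_k$, and \eqref{Rj} gives
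$$
|\hF_{i-1}(y)|\le R_{i-1}\ll\ell^{1/2}(n_i/n_k)^{1/4}R_{k-1}.
$$
Now $\sum_{i\le j<k}(n_i/n_k)^{1/4}\ll1$. So, with an error $\cO(|z|^3R_{k-1})$, we may discard all terms except those for which $|y|\le\varepsilon n_k$ and the coefficient is of order $z^2$. These are the terms $y=n_k-2n_i$, with coefficient $b_2\le z^2/2$, and $y=n_k-n_j-n_i$ for $i<j$, with coefficient $b_1^2\le z^2$, which belong to $\varepsilon$-triples. For them $R_{i-1}/R_{k-1}=1+\cO(|z|^3)$, by \eqref{Fc} and \eqref{local}. The lemma follows.
\end{proof}

Our lower bounds rest on the next lemma, which allows us to work with real frequencies.

\begin{lem}\label{lem:lower}
Let $z>0$. Then $\Lambda_q^*(\pm\sqrt2z)\ge2z-\log q$. Furthermore, for every real $q$-lacunary sequence $\alpha=(\alpha_1,\dots,\alpha_L)$,
$$
\Lambda_q^*(\pm\sqrt2z)\ge\log I_0+\frac1L\log W(\alpha),\qquad\text{where}\quad W(\alpha)=\sum_{m\in\mathbb Z^L:\ m\cdot\alpha=0}\ \prod_{i=1}^Lb_{m_i}.
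$$
\end{lem}

\begin{proof}
We only use odd frequencies. Then $S_N(x+1/2)=-S_N(x)$, so the sign of $\lambda$ is irrelevant. Given $X>0$, let $n_1$ be the least odd integer $\ge X\alpha_1$, and let $n_{i+1}$ be the least odd integer $\ge n_i\alpha_{i+1}/\alpha_i$. This block is $q$-lacunary, and by induction
\begin{equation}\label{round}
0\le n_i-X\alpha_i\le2\alpha_i\sum_{j\le i}\alpha_j^{-1}.
\end{equation}
For the first assertion take $X=1$ and $\alpha_i=q^i$. Then $n_i\ll_qq^i$, so $\sum_{i\le N}\cos(2\pi n_ix)\ge N-\cO_q(1)$ on $[0,q^{-N}]$. Integrate over this interval and let $N\to\infty$.

For the second assertion put $\Phi(x)=\exp(2z\sum_i\cos(2\pi\alpha_ix))$, and fix $\varepsilon\in(0,1)$. The function $\Phi$ is an absolutely convergent sum of exponentials with constant term $\mu=I_0^LW(\alpha)$. By the Riemann--Lebesgue lemma, $\int_0^\varepsilon\psi(x)\Phi(Xx)\dd x\to\mu\int_0^\varepsilon\psi(x)\dd x$ as $X\to\infty$, for every continuous $\psi$. Hence we can choose $X_1,X_2,\dots$ successively so large that the corresponding blocks together form a $q$-lacunary sequence, and
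$$
\int_0^\varepsilon\prod_{j=1}^\nu\Phi(X_jx)\dd x>\frac\varepsilon2\mu^\nu\qquad\text{for all }\nu.
$$
The bound in \eqref{round} does not depend on $X$. So for $N=\nu L$ the rounding changes the exponent on $[0,\varepsilon]$ by $\cO_\alpha(z\varepsilon N)$. Letting $\nu\to\infty$ and then $\varepsilon\to0$, we get $\Lambda_q^*(\pm\sqrt2z)\ge L^{-1}\log\mu$.
\end{proof}

We now come to the critical value of $\lambda$.

\begin{prop}\label{prop:crit}
There is an absolute constant $C$ such that for $1<q\le2$, all $N\ge1$ and all $q$-lacunary sequences of integers,
$$
\int_0^1\exp\left(\delta\sum_{k=1}^N\cos(2\pi n_kx)\right)\mathrm dx\le e^{C\delta^2N}.
$$
\end{prop}

The integral is trivially at most $e^{\delta N}$. Until the proposition is proved, we may therefore assume that $\delta$ is smaller than a suitable absolute constant. For integers $s\ge0$ let $\Delta_s=\{k\le N:\ 2^s\le n_k<2^{s+1}\}$, and put
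$$
g_s(x)=\delta\sum_{k\in\Delta_s}e(n_kx),\qquad f_s=\operatorname{Re}g_s,\qquad w_s=\delta|\Delta_s|,\qquad p_s=\log2+2\delta-w_s.
$$
The number $p_s$ measures how far the block is from being full. The gap condition gives $w_s\le\log2+\delta$, so that
\begin{equation}\label{basic}
|g_s|\le w_s\le1,\qquad|g_s'|\ll2^s,\qquad\delta\le p_s\le1,\qquad w_s+p_s\ge2/3.
\end{equation}
We write $w(s,t)=\sum_{s\le r<t}w_r$ and $p(s,t)=\sum_{s\le r<t}p_r$, and denote the average over an interval $J$ by $\E_J$. Let $\cD_s$ be the family of half-open dyadic intervals of length $2^{-s}$ in $[0,1)$. For $0<v\le1$, let $P_s(v)$ be the union of those $J\in\cD_s$ for which $\sup_J|g_s|>v$.

The theorem of Montgomery and Vaughan \cite{mv} states that
$$
\int_J\Big|\sum_ka_ke(\nu_kx)\Big|^2\dd x=\sum_k|a_k|^2\big(|J|+\cO(1/d_k)\big)
$$
for distinct reals $\nu_k$, where $d_k=\min_{j\ne k}|\nu_j-\nu_k|$. For our frequencies $d_k\gg\delta n_k$ and $\sum_{n_k\ge2^s}1/n_k\ll2^{-s}/\delta$. Thus, for every interval $J\subset\mathbb R$,
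\begin{equation}\label{mean}
\E_J\Big|\sum_{s\le r<t}g_r\Big|^2\ll\delta w(s,t)+\frac{2^{-s}}{|J|}.
\end{equation}
For fixed $v$, this shows that $P_s(v)$ has measure $\cO(\delta)$. The point of the next lemma is to gain a further factor $p_s$.

\begin{lem}\label{lem:peaks}
Let $s\ge0$ and $G(y)=g_s(2^{-s}y)$. For $y>0$ we have
\begin{align}
|G(y)|&\le\tfrac12\log2+\cO(1/y+\delta y),\label{G1}\\
|G(y)|&\ll(1/y+p_s+\delta p_sy)^{1/7}.\label{G2}
\end{align}
Moreover, for $0\le r\le s$, $J\in\cD_r$ and $0<v\le1$,
\begin{equation}\label{G3}
\E_J\one_{P_s(v)}\ll v^{-30}\left(2^{r-s}+\delta p_s\right).
\end{equation}
\end{lem}

\begin{proof}
Write $p=p_s$ and $G(y)=\delta\sum_{k=1}^Me(\alpha_ky)$ with $1\le\alpha_1<\dots<\alpha_M<2$. The intervals $[\log\alpha_k,\log\alpha_k+\delta)$ are disjoint subsets of $[0,\log2+\delta)$, and cover it up to a set of measure at most $p$. Comparing $G(y)$ with $\int_0^{\log2+\delta}e(ye^u)\dd u=\cO(1/y)$, we find
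\begin{equation}\label{G0}
|G(y)|\le p+\cO(1/y+\delta y).
\end{equation}
Averaging this bound with $|G|\le w_s$ gives \eqref{G1}.

To prove \eqref{G2}, denote its right-hand side by $v$. We may assume that $v\le1$ and, by \eqref{G0}, that $\delta y>v$. Write $\log(\alpha_{k+1}/\alpha_k)=\delta+\varepsilon_k$, so that $\varepsilon_k\ge0$ and $\sum_k\varepsilon_k\le p$. Let $K=\lceil v^{-3}\rceil$. For $0\le h<K$ and $k\le M-K$ we have
$$
\alpha_{k+h}=\alpha_k+h\delta\alpha_k+\cO\left(K^2\delta^2+\varepsilon_k+\dots+\varepsilon_{k+K-1}\right).
$$
Shifting the index of summation by $h$ and averaging over $h$, we obtain
$$
|G(y)|\le\delta\sum_{k=1}^M\left|\frac1K\sum_{h=0}^{K-1}e(h\delta\alpha_ky)\right|+\cO\left(\delta K+K^2\delta^2y+K\delta py\right).
$$
The error is $\cO(v)$, because $\delta\le p\le v^7$ and $\delta py\le v^7$. The indices $k$ for which $\delta\alpha_ky$ has distance more than $v^2$ from $\mathbb Z$ contribute $\ll1/(Kv^2)\le v$. The numbers $\delta\alpha_ky$ are $\delta^2y$-separated and lie in an interval of length $\delta y$. So the other indices contribute
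$$
\ll\delta(1+\delta y)\left(1+\frac{v^2}{\delta^2y}\right)=\delta+\delta^2y+\frac{v^2}{\delta y}+v^2\ll v.
$$
This proves \eqref{G2}.

For \eqref{G3}, let $v\in(0,1]$ be arbitrary. The interval $2^sJ$ consists of $X=2^{s-r}$ unit intervals. We have to show that $\cO(v^{-30}(1+\delta pX))$ of them meet the set $\{|G|>v\}$. Let $\rho=cv^{14}$, where the absolute constant $c\in(0,1)$ is so small that \eqref{G2} gives $|G(y)|\le v^2/2$ whenever $\max(1/y,p,\delta py)\le\rho$.

Suppose that $p>\rho$. Since $|G'|\ll1$, each unit interval in question contributes $\gg v^3$ to $\int_{2^sJ}|G|^2$. By \eqref{mean} their number is $\ll v^{-3}(1+\delta X)\ll v^{-17}(1+\delta pX)$.

Suppose that $p\le\rho$. Cover $2^sJ$ by at most $1+\delta pX/\rho$ windows of length $\rho/(\delta p)$. In a given window, take a maximal $1/\rho$-separated set of points $y_1,\dots,y_\nu$ with $|G(y_i)|>v$. Choose unimodular $\xi_i$ with $\xi_iG(y_i)=|G(y_i)|$. By the Cauchy--Schwarz inequality,
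$$
\nu^2v^2\le\delta\sum_{k=1}^M\Big|\sum_{i=1}^\nu\xi_ie(\alpha_ky_i)\Big|^2\le\sum_{i,j}|G(y_i-y_j)|\le\nu+\frac{\nu^2v^2}2.
$$
Hence $\nu\le2v^{-2}$, and the window accounts for $\cO(v^{-2}/\rho)$ unit intervals. Summation over the windows gives \eqref{G3}.
\end{proof}

We now cut off the peaks. For $\eta>0$ put
$$
h_s=\max(-\eta,\min(f_s,\eta)),\qquad U(s,t)=\sum_{s\le r<t}h_r,\qquad P_t=P_t(\eta),\qquad\bar p_t=\sum_{r=0}^t2^{(r-t)/2}p_r.
$$
By \eqref{basic}, the oscillation of $U(s,t)$ on each interval of $\cD_t$ is $\cO(1)$. Consequently, if $J\in\cD_s$, if $P$ is a union of intervals of $\cD_t$, and if $\psi\ge0$, then
\begin{equation}\label{factor}
\E_J\left(e^{U(s,t)}\one_P\,\psi\right)\ll\E_J\left(e^{U(s,t)}\one_P\right)\max_{J'\in\cD_t}\E_{J'}\psi.
\end{equation}

\begin{lem}\label{lem:trunc}
There are absolute constants $\eta\in(0,1/12]$ and $\kappa\ge3$ such that for small $\delta$, all $0\le s\le t$ and all $J\in\cD_s$,
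\begin{align}
\E_Je^{U(s,t)}&\ll e^{\kappa\delta w(s,t)},\label{U1}\\
\E_J\left(e^{U(s,t)}\one_{P_t}\right)&\ll e^{\kappa\delta w(s,t)}\left(2^{-3(t-s)/4}+\delta\bar p_t\right).\label{U2}
\end{align}
\end{lem}

\begin{proof}
Assume first that $\delta w(s,t)\le\eta^2$, and write $U=U(s,t)$. Let $J'\subset\mathbb R$ be any interval. Choose $a\in\mathbb Z$ with $2^{-a}\le|J'|<2^{1-a}$, and let $b=\lceil2\log_2(1/\eta)\rceil$. The terms of $U$ with $r<a-b$ have total oscillation $\cO(2^{-b})$ on $J'$. Those with $|r-a|\le b$ add up to at most $(2b+1)\eta$ in absolute value. For the terms with $r>a+b$ we use $|h_r-f_r|\le f_r^2/\eta$ and \eqref{mean}, and get
$$
\E_{J'}\Big|\sum_rh_r\Big|\le\left(\E_{J'}\Big|\sum_rf_r\Big|^2\right)^{1/2}+\frac1\eta\sum_r\E_{J'}f_r^2\ll\eta.
$$
Thus $\sup_{J'}\E_{J'}|U-\E_{J'}U|\ll\eta\log(1/\eta)$. The John--Nirenberg inequality \cite{jn} states that if this supremum is below a certain absolute constant, then $\E_{J'}\exp|U-\E_{J'}U|\le2$ for all $J'$. We fix $\eta$ so small that it applies. For $J'=J$ there are no terms with $r<a-b$, so $|\E_JU|\ll1$. Hence $\E_Je^U\ll1$.

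In general, if $\delta\le\eta^2/2$, we can split $[s,t)$ into at most $1+2\delta w(s,t)/\eta^2$ consecutive ranges, on each of which the sum of the $\delta w_r$ is at most $\eta^2$. Repeated use of \eqref{factor} with $P=[0,1)$ gives \eqref{U1}.

To prove \eqref{U2}, let $T=\lceil3\log_2(1/\delta)\rceil$, and assume first that $t-s\le T$. For $s\le r<t$ put $d_r=\min(r-s,t-r)$ and $v_r=2^{-d_r/120}$, so that $\sum_rv_r\ll1$. If $x$ lies in none of the sets $P_r(v_r)$, then $U(s,t)\le\cO(1)$ at $x$. Otherwise choose $r$ with $x\in P_r(v_r)$ and $d_r$ maximal; then $U(s,t)\le(2d_r+1)\eta+\cO(1)$ at $x$. Since $e^{2\eta}\le2^{1/4}$, it follows that
$$
e^{U(s,t)}\ll1+\sum_{s\le r<t}2^{d_r/4}\one_{P_r(v_r)}.
$$
We apply \eqref{G3} first to $P_t$ within each interval of $\cD_r$, and then to $P_r(v_r)$ within $J$. This bounds the left-hand side of \eqref{U2} by a constant times
$$
2^{s-t}+\delta p_t+\sum_{s\le r<t}2^{d_r/2}\left(2^{s-r}+\delta p_r\right)\left(2^{r-t}+\delta p_t\right).
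$$
Note that $\sum_r2^{d_r/2}\ll2^{(t-s)/4}$. After multiplying out, the last sum is therefore
$$
\ll2^{-3(t-s)/4}+\delta p_t\sum_{r\ge s}2^{(s-r)/2}+\delta\sum_{r<t}2^{(r-t)/2}p_r+\delta^22^{T/4}p_t\ll2^{-3(t-s)/4}+\delta\bar p_t.
$$
If $t-s>T$, we use \eqref{factor} to split at the index $t-T$, and combine \eqref{U1} with the case just treated. This suffices, because $2^{-3T/4}\le\delta^2\le\delta\bar p_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
For $s\ge0$ and $u\ge1$ define
$$
H_s=\exp\Big(\sum_{r\ge s}(f_r-\kappa\delta w_r)\Big),\qquad Z_s=\max_{J\in\cD_s}\E_JH_s,\qquad J_u=[2^{-u},2^{1-u}),\qquad Y_u=\E_{J_u}H_u.
$$
The integral in the proposition equals $e^{\kappa\delta^2N}Z_0$. We will bound $Z$ in terms of $Y$, then $Y$ in terms of $Z$, and finally solve the two inequalities.

\emph{Step 1.} The function $H_s$ is even and has non-negative Fourier coefficients. The function $\tau(x)=(1-2^s|x|)_+$ has a non-negative Fourier transform. So, if $x_J$ is the midpoint of $J\in\cD_s$, then
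$$
\frac12\int_JH_s(x)\dd x\le\int_{\mathbb R}\tau(x-x_J)H_s(x)\dd x\le\int_{\mathbb R}\tau(x)H_s(x)\dd x\le2\sum_{u>s}\int_{J_u}H_s(x)\dd x.
$$
We have $H_s\le e^{(1-\kappa\delta)w(s,u)}H_u$. Moreover, by \eqref{basic},
$$
(1-\kappa\delta)w_r-\log2=-p_r+2\delta-\kappa\delta w_r\le-p_r+3\delta(w_r+p_r)-\kappa\delta w_r\le-p_r/2.
$$
It follows that
\begin{equation}\label{ZY}
Z_s\le4\sum_{u>s}e^{-p(s,u)/2}\,Y_u.
\end{equation}

\emph{Step 2.} Let $m$ be a large integer, to be fixed below, and assume that $\delta\le2^{-4m}$. Implied constants will not depend on $m$. We claim that
\begin{equation}\label{YZ}
Y_u\ll2^{m/2}+\sum_{j\ge m}2^{-j/8}p_{u+j}Z_{u+j}+2^{m/2}\delta\sum_{t\ge u}w_t\bar p_tZ_t.
\end{equation}
Let $x\in J_u$. By \eqref{G1},
$$
\sum_{u\le r<u+m}(f_r(x)-h_r(x))\le\sum_{u\le r<u+m}|f_r(x)|\le\frac m2\log2+\cO(1).
$$
Furthermore $f_r(x)=h_r(x)$ if $x\notin P_r$. Considering the least $t\ge u+m$ with $x\in P_t$, if there is one, we see that on $J_u$,
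$$
H_u\ll2^{m/2}\Big(e^{U(u,\infty)-\kappa\delta w(u,\infty)}+\sum_{t\ge u+m}e^{U(u,t)-\kappa\delta w(u,t)}\one_{P_t}H_t\Big).
$$
Since $J_u\in\cD_u$, Lemma \ref{lem:trunc} and \eqref{factor} yield
\begin{equation}\label{Ypre}
Y_u\ll2^{m/2}+2^{m/2}\sum_{\substack{j\ge m\\ P_{u+j}\cap J_u\ne\emptyset}}\left(2^{-3j/4}+\delta\bar p_{u+j}\right)Z_{u+j}.
\end{equation}
Let $j$ occur in this sum and put $t=u+j$. Then $|g_t|>\eta$ somewhere on $J_u$. In particular $w_t>\eta$, which accounts for the last term in \eqref{YZ}. Also, \eqref{G2} gives $2^{-j}+p_t+\delta p_t2^j\gg1$. As $m$ is large, this means that $p_t(1+\delta2^j)\gg1$.

If $\delta2^j\le1$, then $p_t\gg1$, and so $2^{m/2-3j/4}\ll2^{-j/4}p_t$. If $\delta2^j>1$, then $j>4m$ and $2^{-j}\ll\delta p_t\le p_t^2$, and so
$$
2^{m/2-3j/4}\le2^{-j/8}2^{-j/2}\ll2^{-j/8}p_t.
$$
Thus \eqref{Ypre} implies \eqref{YZ}.

\emph{Step 3.} Let $\gamma=1/50$. Let $B,D\ge1$ be constants, to be fixed below, and assume that $\delta\le1/B$. Implied constants will not depend on $B$ or $D$. Put
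$$
\Omega_u=e^{B\delta w(u,\infty)},\qquad\Psi_s=\sum_{u\ge s}e^{-\gamma p(s,u)}\Omega_u.
$$
We prove $Z_s\le D\Psi_s$ by downward induction on $s$. If $2^s>n_N$, then $Z_s=1\le\Psi_s$. For the inductive step we insert \eqref{YZ} into \eqref{ZY} and use $Z_t\le D\Psi_t$ for $t>s$. We need the estimates
\begin{equation}\label{sums}
\sum_{t\ge s}p_te^{-\gamma p(s,t)}\ll1,\qquad\sum_{t\le\ell}p_te^{-\gamma p(t,\ell)}\ll1,\qquad\sum_{t\le\ell}\bar p_te^{-\gamma p(t,\ell)}\ll1,
\end{equation}
valid for all $s,\ell\ge0$. The first two follow by comparison with telescoping sums, as $p_t\le1$. The third follows from the second, since $e^{-\gamma p(t,\ell)}\le e^{\gamma(t-r)}e^{-\gamma p(r,\ell)}$ for $r\le t$.

The first term of \eqref{YZ} contributes $\cO(2^{m/2}\Psi_s)$ to \eqref{ZY}.

For the second term let $t=u+j$. We have $\Psi_t\le e^{\gamma p(s,t)}\Psi_s$ and $p(s,u)/2\ge2\gamma(p(s,t)-j)$. Hence its contribution is
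$$
\ll D\Psi_s\sum_{j\ge m}2^{-j/8}e^{2\gamma j}\sum_{t\ge s}p_te^{-\gamma p(s,t)}\ll De^{-m/25}\Psi_s.
$$

For the third term, \eqref{basic} gives
$$
\delta\sum_{t\ge u}w_t\bar p_t\Psi_t\ll\delta\sum_{u\le t\le\ell}w_t\bar p_t(w_\ell+p_\ell)e^{-\gamma p(t,\ell)}\Omega_\ell.
$$
In the part with $w_\ell$ we sum over $t$ first, using $w_t\le1$. In the part with $p_\ell$ we sum over $\ell$ first, using $\bar p_t\ll1$ and $\Omega_\ell\le\Omega_t$. By \eqref{sums}, both parts are
$$
\ll\delta\sum_{t\ge u}w_t\Omega_t\le\frac2B\sum_{t\ge u}(\Omega_t-\Omega_{t+1})\le\frac{2\Omega_u}B.
$$
So the third term contributes $\cO(2^{m/2}DB^{-1}\Psi_s)$ to \eqref{ZY}.

Altogether, with an absolute constant $C_1$,
$$
Z_s\le C_1\left(\frac{2^{m/2}}D+e^{-m/25}+\frac{2^{m/2}}B\right)D\Psi_s.
$$
We fix first $m$, and then $B$ and $D$, as absolute constants for which the right-hand side is at most $D\Psi_s$. This completes the induction.

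Since $p_r\ge\delta$ and $w(0,\infty)=\delta N$, we have shown that the integral $\mathcal I$ in the proposition satisfies
$$
\mathcal I\le\frac{D}{1-e^{-\gamma\delta}}\,e^{(\kappa+B)\delta^2N}.
$$
To remove the prefactor, apply this bound to a $q$-lacunary sequence of length $\nu N$ made of $\nu$ integer dilates of $n_1,\dots,n_N$. The new integral is at least $\mathcal I^\nu$, because each of its $\nu$ factors has non-negative Fourier coefficients and mean $\mathcal I$. Taking $\nu$-th roots and letting $\nu\to\infty$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
All moments of $S_N$ are non-negative, and its mean is zero. Hence $0\le\Lambda_N(\lambda)\le\Lambda_N(|\lambda|)$, and $\Lambda_N$ is increasing on $[0,\infty)$. Also $|\Lambda_N'|\le\sqrt2$. For $q\le2$, Proposition \ref{prop:crit} says that $\Lambda_N(\delta/\sqrt2)\ll\delta^2$. These facts give the upper bound in \eqref{super}. The lower bound follows from $\Lambda_N\ge0$ and Lemma \ref{lem:lower}. We turn to \eqref{main}, where $|z|\le1/\sqrt2$.

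\emph{Upper bound for $q\le2$.} If $|z|\le c_0\delta$, then \eqref{bessel}, \eqref{LR} and \eqref{Fc} give $\cE_q(\lambda)\ll|z|^3/\delta$. If $|z|>c_0\delta$, then \eqref{super} gives $\cE_q(\lambda)\le(2|z|-\delta)_++\cO(z^2)$, and $z^2\ll|z|^3/(|z|+\delta)$.

\emph{Upper bound for $q>2$.} Here $\delta=\log2$. Put $Q=\log_+\frac1{q-2}$. If $|z|>c_0\delta$, then $\cE_q(\lambda)\ll1\ll z^4$. So let $|z|\le c_0\delta$. As before we have $\cE_q(\lambda)\ll|z|^3$, so we may also assume that $|z|^3Q\le1$. By \eqref{bessel} and \eqref{LR}, it suffices to prove
\begin{equation}\label{six}
R_k/R_{k-1}=1+\cO(z^4+z^6Q).
\end{equation}
We use Lemma \ref{lem:cubic} with $\varepsilon=1/9$. The only possible $\varepsilon$-triple ending in $k$ is $(k-1,k-1,k)$, since otherwise $n_i+n_j\le3n_k/4$. If it does not occur we are done. If it does, then $y=n_k-2n_{k-1}$ satisfies
$$
(q-2)n_{k-1}\le y\le n_{k-1}/4.
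$$
Let $j$ be the least index with $n_j\ge4y$. Then $0\le k-1-j\le2Q$, so $R_{j-1},\dots,R_{k-2}$ agree up to absolute factors by \eqref{Fc}. We have $|\hF_{j-1}(y)|\ll|z|R_{j-1}$. This is trivial for $j=1$, and otherwise it follows from \eqref{Fa} for the sequence $n_1,\dots,n_{j-1},2n_{j-1}$. For $j\le i\le k-2$ and $m\ne0$ we have $|y-mn_i|\ge3n_i/4\ge3n_{i-1}/2$. So \eqref{step} and \eqref{Fb} give $|\hF_i(y)-\hF_{i-1}(y)|\ll|z|^3R_{i-1}$. Summing over $i$, we get
$$
|\hF_{k-2}(y)|\ll(|z|+|z|^3Q)R_{k-2},
$$
and \eqref{six} follows from Lemma \ref{lem:cubic}.

\emph{Lower bounds.} Let $z>0$; by Lemma \ref{lem:lower}, what follows applies to both signs of $\lambda=\pm\sqrt2z$. Taking $N=1$ shows that
\begin{equation}\label{quartic}
\cE_q(\lambda)\ge z^2-\log I_0\gg z^4.
\end{equation}
We also have $\cE_q(\lambda)\ge\Lambda_q^*(\lambda)-z^2$. Adding these two inequalities and using Lemma \ref{lem:lower}, we find for every real $q$-lacunary sequence $\alpha$ of length $L$ that
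\begin{equation}\label{EW}
2\cE_q(\lambda)\ge\frac1L\log W(\alpha).
\end{equation}

Let $q\le2$. By Lemma \ref{lem:lower}, $\cE_q(\lambda)\ge2z-\delta-z^2$. For $z\ge\delta$ this is at least $z/4$, which suffices. For $z\le\delta$ take $\alpha=(1,2,\dots,L)$ with $L=\lfloor q/(q-1)\rfloor$. This sequence is $q$-lacunary, and $2\le L\asymp1/\delta$. It has $\gg L^2$ relations $\alpha_i+\alpha_j=\alpha_k$, each contributing $b_1^3$ or $b_1b_2$ to $W(\alpha)$. Thus $W(\alpha)-1\gg L^2z^3$. Since $L^2z^3\ll1$, \eqref{EW} gives $\cE_q(\lambda)\gg z^3/\delta$. This settles the range $z\le\delta/2$. For $\delta/2\le z\le\delta$ it shows that $z^2\ll\cE_q(\lambda)$, and therefore also $2z-\delta\le\cE_q(\lambda)+z^2\ll\cE_q(\lambda)$.

Let $q>2$, and put $L=\lfloor\min(Q,z^{-3})\rfloor$. If $L<4$, then \eqref{quartic} suffices. Otherwise take $\alpha_i=2^i-1$ for $i\le L$. The consecutive ratios are at least $2+2^{-L}\ge q$. There are $\gg L^2$ relations
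$$
(\alpha_{i+1}-2\alpha_i)-(\alpha_{j+1}-2\alpha_j)=0,\qquad i+2\le j<L,
$$
each contributing $b_1^2b_2^2\gg z^6$ to $W(\alpha)$. Since $L^2z^6\le1$, \eqref{EW} gives $\cE_q(\lambda)\gg Lz^6\gg\min(z^3,z^6Q)$. Together with \eqref{quartic}, this completes the proof.
\end{proof}

The lower bounds are not an effect of small $N$. The sequences in Lemma \ref{lem:lower} are infinite, and the value $\log I_0$ in \eqref{quartic} is the limit of $\Lambda_N(\lambda)$ whenever $n_{k+1}/n_k\to\infty$, by \cite{agkpr}. So our results remain true if the supremum over $N$ in $\cE_q$ and $\Lambda_q^*$ is replaced by an upper limit.

\begin{proof}[Proof of Corollary \ref{cor:const}]
For $\sqrt2|\lambda|\le\delta$ we have $\cE_q(\lambda)/|\lambda|^3\ll1/\delta$ by \eqref{main}. For $\sqrt2|\lambda|\ge\delta$, the bound $\Lambda_N\ge0$ and \eqref{super} give $\cE_q(\lambda)=\sqrt2|\lambda|-\delta+\cO(\lambda^2)$, so that
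$$
\frac{\cE_q(\lambda)}{|\lambda|^3}=\frac{\sqrt2|\lambda|-\delta}{|\lambda|^3}+\cO(1/\delta).
$$
The main term is largest at $|\lambda|=3\delta/(2\sqrt2)<1$, where it equals $8\sqrt2/(27\delta^2)$. Finally, $1/\delta=1/(q-1)+\cO(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Recall that $|z|^3=|\lambda|^3/(2\sqrt2)$. Let $\alpha$ be a real $q$-lacunary sequence of length $L$, with $T$ ordered solutions of $\alpha_i+\alpha_j=\alpha_k$. For $z>0$ we have $W(\alpha)=1+Tz^3+\cO_L(z^4)$, because a solution with $i<j$ contributes $2b_1^3$ and a solution with $i=j$ contributes $2b_1b_2$. By Lemma \ref{lem:lower} and \eqref{bessel}, for either sign of $\lambda$,
$$
\cE_q(\lambda)\ge\frac TL|z|^3-\cO_L(z^4).
$$
Letting $\lambda\to0$ and taking the supremum over $\alpha$ proves the lower bound.

For the upper bound, let $T_\varepsilon$ be the number of $\varepsilon$-triples in $n_1,\dots,n_N$. Each quotient in the sum in Lemma \ref{lem:cubic} is at most $1$. So \eqref{bessel} and \eqref{LR} give
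\begin{equation}\label{Teps}
\left|\Lambda_N(\lambda)-z^2\right|\le|z|^3\,\frac{T_\varepsilon}N+\cO_{q,\varepsilon}(z^4).
\end{equation}
Fix $L$. There is an $\varepsilon=\varepsilon(q,L)\in(0,\beta]$ such that every real sequence of length $\ell\le L$ with consecutive ratios in $[q,1/\beta]$ has at most $\sigma(q)\ell$ $\varepsilon$-triples. Otherwise we could normalize the first term to be $1$, let $\varepsilon\to0$, and pass to a convergent subsequence with a fixed length and a fixed set of triples. The limit would contradict the definition of $\sigma(q)$.

Now cut $\{1,\dots,N\}$ after every multiple of $L$, and also wherever $n_{k+1}/n_k>1/\beta$. By \eqref{local}, each cut of the first kind is crossed by $\cO_q(1)$ $\varepsilon$-triples, uniformly in $\varepsilon$, and no cut of the second kind is crossed. Hence $T_\varepsilon\le\sigma(q)N+\cO_q(N/L)$. We insert this into \eqref{Teps} and take the supremum over $N$ and over all sequences. Letting $\lambda\to0$ and then $L\to\infty$ finishes the proof.
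\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MDP}]
The first $N$ terms are $q_N$-lacunary with $q_N=1+cN^{-\theta}$. For fixed $\xi\in\mathbb R$ we have $\xi t_N/\sqrt N=o(\log q_N)$. So Theorem \ref{th1} gives
$$
\frac N{t_N^2}\,\Lambda_N\left(\frac{\xi t_N}{\sqrt N}\right)\to\frac{\xi^2}2,
$$
and the MDP follows from the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{dz}.

For the second assertion, put $a_k=k^{1-\theta}$ and $d_k=2^{\lfloor a_k-\log_2k\rfloor}$. For large $k$ the number $d_k$ is an integer dividing $d_{k+1}$, and we let $n_k$ be the least multiple of $d_k$ which is at least $2^{a_k}$. For the finitely many other $k$ we put $n_k=k$. Then $n_k=2^{a_k}(1+\cO_\theta(1/k))$, so \eqref{erdos} holds for some $c>0$.

Fix $\xi>0$, let $N$ be large, and put
$$
L=\lceil2\xi N^{1-\theta}\rceil,\qquad d=d_{N-L},\qquad E=\bigcup_{j=0}^{d-1}\left[\frac jd,\frac jd+\frac1{8n_N}\right].
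$$
Then $\mathbb P(E)=d/(8n_N)\ge\exp(-3\xi N^{1-2\theta})$. The mean of $\sqrt2\cos(2\pi n_kx)$ over $E$ is at least $1$ if $d\mid n_k$, and is zero otherwise. So the mean of $S_N$ over $E$ is at least $L$. Since $S_N\le\sqrt2N$, we conclude that $\mathbb P(S_N\ge L/2)\ge\mathbb P(E)L/(2\sqrt2N)$. Therefore
$$
\liminf_{N\to\infty}\frac1{N^{1-2\theta}}\log\mathbb P\left(S_N\ge\xi N^{1-\theta}\right)\ge-3\xi.
$$
For $\xi>6$ this is incompatible with an MDP for $t_N=N^{1/2-\theta}$.
\end{proof}

\end{document}
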